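\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathrm d}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\newcommand{\q}{\mathfrak q}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Existence of resonances for Dirac and magnetic\\ Schr\"odinger operators in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scattering resonances of self-adjoint first order perturbations of the Laplacian on $L^2(\R^d,\C^N)$, with $d$ odd and with bounded, compactly supported matrix coefficients. We prove that for $d\geq5$ such an operator has a resonance unless it is a pure gauge. The same holds for Dirac operators with an arbitrary Hermitian potential, and in the massless case also for $d=3$.

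The classical existence proofs need a heat coefficient of definite sign, and this sign is lost when electric and magnetic fields act together. We use instead the $d$th Taylor coefficient of the scattering phase at zero energy. It equals a nonnegative energy which vanishes only for pure gauges.

For smooth coefficients we show that the number of resonances in the disc of radius $r$ is at least $cr/\log^2r$ for all large $r$, and at least $cr$ for a sequence $r\to\infty$. We also bound the modulus of the first resonance.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns self-adjoint operators on $L^2(\R^d,\C^N)$ of the form
\begin{equation}\label{L}
L=-\Delta+Q,\qquad Q=\sum_{j=1}^d(p_ja_j+a_j^*p_j)+W,\qquad p_j=-\i\partial_j.
\end{equation}
The dimension $d\geq3$ is odd. The coefficients $a_j$ and $W=W^*$ are bounded measurable matrix functions which vanish outside a closed ball $B$, and $L$ is defined by its quadratic form on $H^1$. The cut-off resolvent of $L$, regarded as a function of $\lambda$ where $\lambda^2$ is the energy, continues meromorphically from $\IM\lambda>0$ to $\C$. Its poles, including those which come from eigenvalues, are called {\em resonances}. We write $n(r)$ for the number of resonances with $|\lambda|\leq r$, counted with the multiplicity defined in Section \ref{sec:res}.

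Two examples motivate the class \eqref{L}. The first is the Schr\"odinger operator $(p+A)^2+V$ with a magnetic or Yang-Mills potential $A$. The second comes from the Dirac operator
\begin{equation}\label{dirac}
D=D_0+V,\qquad D_0=\alpha\cdot p+m\beta,\qquad m\geq0.
\end{equation}
Here $\alpha_j,\beta$ are anticommuting Hermitian involutions ($\beta$ is not needed if $m=0$), and $V$ is any bounded Hermitian matrix function supported in $B$. The operator $L=D^2-m^2$ has the form \eqref{L}, with $a_j=\alpha_jV$ and $W=V^2+m(\beta V+V\beta)$.

Let us call $L$ a {\em pure gauge} if $L=\Psi(-\Delta)\Psi^*$ for a Lipschitz function $\Psi:\R^d\to\mathrm U(N)$ equal to $1$ outside $B$. The free Laplacian has no resonances, so a pure gauge has none either. A basic problem of the theory is whether every other self-adjoint perturbation creates a resonance. We solve it for the operators \eqref{L} under the following assumption:
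\begin{equation}\label{hyp}
d\geq5,\qquad\text{or}\qquad d=3\text{ and }L=D^2\text{ with }m=0.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{hyp}. Then $L$ has no resonances if and only if it is a pure gauge.
\end{theorem}

Resonances of $D$ are the poles of its own continued resolvent, see Subsection \ref{sec:dirac}.

\begin{theorem}\label{maindirac}
Let $d\geq5$, or let $d=3$ and $m=0$. Then $D$ has no resonances if and only if $D=\Psi D_0\Psi^*$ for a Lipschitz function $\Psi:\R^d\to\mathrm U(N)$ which equals $1$ outside $B$ and commutes with all $\alpha_j$.
\end{theorem}

For instance, the Weyl operator $\sigma\cdot(p+A)+V$ on $\R^3$ has a resonance unless $V=0$ and $\operatorname{curl}A=0$. In dimensions $d\geq5$, the scalar operator $(p+A)^2+V$ has a resonance unless $V=0$ and $\D A=0$.

For smooth coefficients, one resonance forces many. This does not require \eqref{hyp}.

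\begin{theorem}\label{count}
Let $d\geq3$ be odd and let $a_j,W$ be smooth. If $L$ has a resonance, then
\begin{equation}\label{counteq}
\liminf_{r\to\infty}\frac{n(r)\log^2r}{r}>0,\qquad\limsup_{r\to\infty}\frac{n(r)}r>0.
\end{equation}
In particular, \eqref{counteq} holds under \eqref{hyp} whenever $L$ is not a pure gauge.
\end{theorem}

The proof of Theorem \ref{main} is effective. The general statement is Proposition \ref{effective}, and we record two special cases.

\begin{theorem}\label{first}
\begin{enumerate}
\item Let $d\geq5$ and $W\neq0$. Then $-\Delta+W$ has a resonance with $|\lambda|\leq C\|W\|_{H^{-2}}^{-4}$.
\item Let $d\geq3$ and let $V\neq0$ be a real scalar function. Then $\alpha\cdot p+V$ has a resonance with $|\lambda|\leq C\|V\|_{H^{-1}}^{-4}$.
\end{enumerate}
The constant $C$ depends only on $d$, $N$, $B$ and an upper bound for the supremum of the potential.
\end{theorem}

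The existence problem has been studied mostly for $-\Delta+V$ with a real scalar $V\neq0$. For smooth $V$, infinitely many resonances were found by Melrose \cite{Me} for $d=3$, and by S\'a Barreto and Zworski \cite{SZ2} for all odd $d$. The latter authors also treated metric perturbations in dimension three \cite{SZ1}. Smith and Zworski \cite{SmZ} proved that every bounded real $V\neq0$ has at least one resonance. Self-adjointness is essential: Christiansen \cite{Ch2} constructed complex potentials without resonances.

Lower bounds on $n(r)$ for all smooth real $V\neq0$ are due to Christiansen \cite{Ch1} and S\'a Barreto \cite{Sa}, who proved the second inequality in \eqref{counteq} in that case. These bounds hold along a sequence of radii. To our knowledge, the first inequality in \eqref{counteq} and Theorem \ref{first} are new even for scalar potentials. Much faster growth of $n(r)$ is known for generic potentials \cite{CH,Cu}, but such results do not apply to a prescribed operator.

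Less is known about Dirac operators. The radial case was studied by Iantchenko and Korotyaev \cite{IK}. For the massive operator on $\R^3$, Kungsman and Melgaard proved a Poisson formula \cite{KM2} and the existence of semiclassical resonances \cite{KM1}. Cheng and Melgaard \cite{CM} obtained infinitely many resonances of this operator under additional conditions on $V$. The massive three-dimensional case is not covered by Theorem \ref{maindirac}, see Question \ref{quest}.

The arguments of \cite{Me,SZ2,SmZ} use the sign of the part of the heat trace which is quadratic in $V$. For $(p+A)^2+V$ the relevant heat coefficient is proportional to
\[
\int\Big(V^2-\frac13\sum_{j<k}(\partial_jA_k-\partial_kA_j)^2\Big)\D x,
\]
and it can vanish for nonzero fields. We look for positivity at zero energy instead. The order of vanishing of the scattering phase at zero was already used in \cite{SZ2}. We compute the next term, of order $\lambda^d$. It measures how far the zero energy solution of $L$ is from being covariantly constant. This formula is a scattering counterpart of the effective mass sum rule of solid state physics, and its sign is related to Wigner's causality bound \cite{Wi}. A local trace formula, in the spirit of Sj\"ostrand \cite{Sj}, shows that the same term is small if a large disc is free of resonances.

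Section \ref{sec:res} introduces the determinants that we need, and Section \ref{sec:trace} contains the trace formula. The zero energy computation is done in Section \ref{sec:zero}. Theorems \ref{main}, \ref{maindirac} and \ref{first} are proved in Section \ref{sec:exist}, and Theorem \ref{count} in Section \ref{sec:count}. Appendix \ref{app} supplies a high energy estimate which is used only for Theorem \ref{count}.

\subsection{Remarks about notation}

The scalar product $(\cdot|\cdot)$ is linear in the second argument. It also denotes the duality of $H^1$ and $H^{-1}$, and adjoints refer to this duality. We put
\[
\q[u]=\|\nabla u\|^2+(u|Qu),\qquad A_j=\tfrac12(a_j+a_j^*).
\]
The space $\dot H^1$ is the completion of $C_{\rm c}^\infty$ in the norm $\|\nabla u\|$, and $\dot H^{-1}$ is its dual. Matrices are normed by the Hilbert-Schmidt norm. Except in Section \ref{sec:count} and Appendix \ref{app}, the constants $C,c,\sigma_0,r_0$ depend only on $d,N,B$ and a bound for the suprema of the coefficients.

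We fix a real function $\chi\in C_{\rm c}^\infty$ equal to $1$ near $B$, so that $\chi Q=Q\chi=Q$. For $\IM\lambda>0$ we write $R_0(\lambda)=(-\Delta-\lambda^2)^{-1}$ and $R(\lambda)=(L-\lambda^2)^{-1}$.

For $\sigma\geq1$, let $H^s_\sigma$ be $H^s$ with the norm $\|(p^2+\sigma^2)^{s/2}u\|$. We say that an operator between such spaces has {\em weight $j$} if its singular values satisfy
\[
s_k\leq C(k^{1/d}+\sigma)^{-j},\qquad k\geq1.
\]
Weights add under composition. An operator of weight $j>d$ has trace norm at most $C\sigma^{d-j}$. For these facts and for regularized determinants we refer to \cite{Si}.

\section{Resolvent and determinants}\label{sec:res}

\subsection{Definition and basic properties}

Let $s\geq0$ and $j\geq1$ be integers. Expansion in a Fourier series on a large torus shows that $\chi:H^{s+j}_\sigma\to H^s_\sigma$ has weight $j$, uniformly in $\sigma$. By duality, $\chi:L^2\to H^{-1}_\sigma$ has weight $1$. Since
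\[
Q=\Big(\sum_jp_ja_j\Big)\chi+\chi\Big(\sum_ja_j^*p_j+W\Big),
\]
the operator $Q:H^1_\sigma\to H^{-1}_\sigma$ has weight $1$. In particular, there is $\sigma_0\geq1$ such that
\begin{equation}\label{form}
|(u|Qu)|\leq\tfrac12\|u\|_{H^1_\sigma}^2\quad\text{for }\sigma\geq\sigma_0,\qquad L\geq-\tfrac12\sigma_0^2.
\end{equation}
We introduce
\[
\rho(\lambda)=\chi R_0(\lambda)\chi:H^{-1}\to H^1,\qquad K(\lambda)=\rho(\lambda)Q,\qquad G(\lambda)=(1+K(\lambda))^{-1}.
\]

\begin{lemma}\label{entire}
The functions $\rho$ and $K$ are entire. The derivative $K^{(j)}(\lambda)$ has weight $j+1$ on $H^1_1$, locally uniformly in $\lambda$.
\end{lemma}

\begin{proof}
By the Huygens principle, $\chi|p|^{-1}\sin(\tau|p|)\chi=0$ for $\tau$ larger than the diameter of the support of $\chi$. Hence $\rho(\lambda)=\chi m_\lambda(|p|)\chi$, where
\[
m_\lambda(t)=\int_0^\infty\varphi(\tau)\e^{\i\lambda\tau}\frac{\sin\tau t}t\,\D\tau
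\]
and $\varphi\in C^\infty_{\rm c}(\R)$ equals $1$ on a sufficiently long interval around $0$. Integration by parts gives $\partial_\lambda^jm_\lambda(t)=O((1+t)^{-j-2})$. Thus $K^{(j)}$ is the composition of $Q$, a bounded operator $H^{-1}\to H^{1+j}$, and $\chi$.
\end{proof}

The regularized determinant
\[
J(\lambda)={\det}_{d+1}(1+K(\lambda))
\]
is therefore entire. It does not depend on $\chi$, because $\det_{d+1}(1+XY)=\det_{d+1}(1+YX)$. The resolvent identity gives
\begin{equation}\label{resid}
\chi R(\lambda)\chi=G(\lambda)\rho(\lambda),\qquad G(\lambda)=1-\chi R(\lambda)\chi Q.
\end{equation}
Hence $\chi R\chi$ continues meromorphically, and its poles are exactly the zeros of $J$. We list these zeros as $\lambda_1,\lambda_2,\dots$, repeated according to their order. This is the multiplicity used in $n(r)$.

Since $K(\lambda)^*=Q\rho(-\bar\lambda)$, we have $\overline{J(\lambda)}=J(-\bar\lambda)$. So the list is invariant under $\lambda\mapsto-\bar\lambda$.

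The operator $Q:H^1\to H^{-1}$ is compact, so the negative spectrum of $L$ consists of eigenvalues. If $Lu=-\kappa^2u$ with $\kappa>0$ and $u\neq0$, then $u=-R_0(\i\kappa)Qu$, and $\chi u$ is a nonzero element of $\ker(1+K(\i\kappa))$. Together with \eqref{resid} and \eqref{form}, this shows that the resonances in $\IM\lambda>0$ are exactly these numbers $\i\kappa$, and that $\kappa<\sigma_0$.

Our main tool is the function
\begin{equation}\label{F}
F(\lambda)=\frac1{(d-1)!}\tr\,\partial_\lambda^{d-1}\big(G(\lambda)K'(\lambda)\big).
\end{equation}
The operator under the trace is a linear combination of products
\begin{equation}\label{prod}
GK^{(j_1)}\cdots GK^{(j_l)},\qquad j_i\geq1,\quad j_1+\dots+j_l=d.
\end{equation}
These have weight at least $d+1$, so $F$ is well defined and meromorphic.

\begin{lemma}\label{poles}
For every $r>0$ the function
\[
F_r(\lambda)=F(\lambda)-\sum_{|\lambda_j|\leq r}(\lambda-\lambda_j)^{-d}
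\]
is holomorphic in a neighborhood of the disc $|\lambda|\leq r$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{neumann}
GK'=\sum_{k=0}^{d-1}(-K)^kK'+G(-K)^dK'.
\end{equation}
The trace of the last term is $J'/J$. After $d-1$ differentiations the other terms are entire and of trace class. Thus $(d-1)!F-\partial^{d-1}(J'/J)$ is entire. It remains to note that $d-1$ is even.
\end{proof}

\subsection{Scattering determinant}

Define $E(\lambda):L^2(\Sp,\C^N)\to H^1$ by
\[
E(\lambda)f(x)=\chi(x)\int_{\Sp}\e^{\i\lambda\theta\cdot x}f(\theta)\,\D\theta.
\]
Stone's formula for the Laplacian \cite[Section 3.1]{DZ} reads
\begin{equation}\label{stone}
\rho(\lambda)-\rho(-\lambda)=2\i c_d\lambda^{d-2}E(\lambda)E(\bar\lambda)^*,\qquad c_d=\tfrac14(2\pi)^{1-d}.
\end{equation}
This operator is smoothing. We can therefore define the {\em scattering determinant}
\begin{equation}\label{theta}
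\Theta(\lambda)=\det\big(G(\lambda)(1+K(-\lambda))\big)=\det\big(1-2\i c_d\lambda^{d-2}E(\bar\lambda)^*T(\lambda)E(\lambda)\big),
\end{equation}
where $T=QG$.

\begin{lemma}\label{unit}
We have $|\Theta|=1$ on $\R$, and
\begin{equation}\label{funeq}
\frac1{(d-1)!}\,\partial_\lambda^{d-1}\frac{\Theta'(\lambda)}{\Theta(\lambda)}=-F(\lambda)-F(-\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda$ be real and not a resonance. From $T=Q(1-\rho T)$ and its adjoint we get $T^*(1-\rho T)=(1-T^*\rho^*)T$, that is,
\begin{equation}\label{optical}
T^*-T=T^*(\rho-\rho^*)T.
\end{equation}
Since $\rho(\lambda)^*=\rho(-\lambda)$, equations \eqref{stone} and \eqref{optical} show that the last operator in \eqref{theta} is an isometry. So $|\Theta(\lambda)|=1$.

Put $X=G(\lambda)(1+K(-\lambda))$ and $Y=-G(-\lambda)K'(-\lambda)$. Then
\[
X'X^{-1}=-G(\lambda)K'(\lambda)+Y+[X-1,Y]X^{-1}.
\]
The last term has trace zero, because $X-1$ is of trace class and commutes with $X^{-1}$. Hence
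\[
\Theta'/\Theta=-\tr\big(G(\lambda)K'(\lambda)+G(-\lambda)K'(-\lambda)\big).
\]
Differentiating $d-1$ times we obtain \eqref{funeq}.
\end{proof}

\subsection{Estimates in the upper half-plane}

The bound on $\Theta$ below uses the method of Zworski \cite{Zw}.

\begin{lemma}\label{upper}
Let $\lambda=\sigma\e^{\i\phi}$ with $\sigma\geq\sigma_0$ and $0<\phi<\pi$. Put $y=\sin\phi$. Then on $H^1_\sigma$
\begin{equation}\label{KG}
s_k(K^{(j)}(\lambda))\leq C_jy^{-j-2}(k^{1/d}+\sigma)^{-j-1},\qquad\|G(\lambda)\|\leq Cy^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{Ftheta}
|F(\lambda)|\leq C\sigma^{-1}y^{-4d},\qquad\log|\Theta(\lambda)|\leq C\sigma^dy^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $t\geq0$ both numbers $|t\pm\lambda|$ are at least $y\max(t,\sigma)$, and one of them is at least $\max(t,\sigma)$. It follows that $\partial_\lambda^jR_0(\lambda):H^{-1}_\sigma\to H^{1+j}_\sigma$ has norm at most $C_jy^{-j-2}$. This gives the first bound in \eqref{KG}. By \eqref{form} and the spectral theorem, the norm of $R(\lambda):H^{-1}_\sigma\to H^1_\sigma$ is at most
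\[
2\sup_{e\geq-\sigma^2/2}\frac{e+\sigma^2}{|e-\lambda^2|}\leq\frac Cy.
\]
Now \eqref{resid} gives the bound on $G$. Inserting \eqref{KG} in \eqref{prod} we obtain the bound on $F$.

Next, replace $\e^{\i\lambda\theta\cdot x}$ in $E(\lambda)$ by its Taylor polynomial of degree $l\geq1$. Polynomials of degree at most $l$ restricted to $\Sp$ form a space of dimension at most $Cl^{d-1}$. So the resulting operator has rank at most $Cl^{d-1}$. The norm of the error is at most
\[
C\sigma\sum_{j>l}\frac{(C\sigma)^j}{j!}\leq\e^{C\sigma-l}.
\]
Therefore $s_k(E(\lambda))\leq\exp(C\sigma-ck^{1/(d-1)})$. Weyl's inequality applied to \eqref{theta} yields
\[
\log|\Theta(\lambda)|\leq\sum_{k\geq1}\log\big(1+y^{-1}\e^{C\sigma-ck^{1/(d-1)}}\big)\leq C(\sigma+\log y^{-1})^d\leq C\sigma^dy^{-1}.\qedhere
\]
\end{proof}

\section{Local trace formula}\label{sec:trace}

By Lemma \ref{unit}, $\Theta$ has neither a zero nor a pole at $0$. We set $r_0=4\sigma_0$ and
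\[
\tau_r=\frac{\Theta'(0)}{\Theta(0)}-2\sum_{0<|\lambda_j|\leq r}\frac1{\lambda_j}.
\]

\begin{proposition}\label{trace}
Suppose that $r\geq r_0$, $n(r)\leq r$ and $|\tau_r|\leq r^2$. Then
\[
|F_r(0)|\leq Cr^{-1/2},\qquad|F_r(\lambda)|\leq Cr^{-1/6}\quad\text{for }|\lambda|\leq r/4.
\]
\end{proposition}

\begin{proof}
Let $P(\lambda)=\prod_{|\lambda_j|\leq r}(\lambda-\lambda_j)$. By \eqref{funeq}, the $(d-1)$st derivative of the logarithmic derivative of $\Theta(\lambda)P(\lambda)/P(-\lambda)$ equals $-(d-1)!(F_r(\lambda)+F_r(-\lambda))$. By Lemma \ref{poles} it is holomorphic near the disc $|\lambda|\leq r$. Hence there is a function $g$, holomorphic near this disc, such that
\begin{equation}\label{g}
\Theta(\lambda)\frac{P(\lambda)}{P(-\lambda)}=\e^{g(\lambda)},\qquad F_r(\lambda)+F_r(-\lambda)=-\frac{g^{(d)}(\lambda)}{(d-1)!},\qquad g'(0)=\tau_r.
\end{equation}

By Lemma \ref{unit} and the symmetry of resonances, $\RE g=0$ on the real axis. So $g=\i\sum_kg_k\lambda^k$ with real $g_k$, and
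\[
u(\phi):=\RE g(r\e^{\i\phi})=-\sum_{k\geq1}g_kr^k\sin k\phi.
\]
For $|z|\leq1$ the integral of $\big|\log|\e^{\i\phi}-z|\big|$ over $[0,2\pi]$ is bounded by an absolute constant. Therefore \eqref{Ftheta} gives
\[
\int_0^\pi\max(u,0)\sin\phi\,\D\phi\leq C(r^d+n(r))\leq Cr^d.
\]
On the other hand, $\big|\int_0^\pi u\sin\phi\,\D\phi\big|=\frac\pi2|\tau_r|r\leq\frac\pi2r^d$. Thus $\int_0^\pi|u|\sin\phi\,\D\phi\leq Cr^d$. Since $|\sin k\phi|\leq k\sin\phi$, we obtain $|g_k|r^k\leq Ckr^d$. Consequently,
\begin{equation}\label{gd}
|g^{(d)}(\lambda)|\leq C\qquad\text{for }|\lambda|\leq r/2.
\end{equation}

Now let $\lambda=\frac r2\e^{\i\phi}$ with $0<\phi<\pi$. Every resonance satisfies $\IM\lambda_j\leq0$ or $|\lambda_j|<\sigma_0\leq r/4$. Hence $|\lambda-\lambda_j|\geq\frac r4\sin\phi$, and \eqref{Ftheta} implies
\[
|F_r(\lambda)|\leq Cr^{-1}(\sin\phi)^{-4d}.
\]
By \eqref{g} and \eqref{gd}, we also have $|F_r(-\lambda)|\leq C(\sin\phi)^{-4d}$.

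Finally, we majorize the subharmonic function $\log|F_r|$ by its Poisson integral over the circle $|\lambda|=r/2$. The function $\log|\sin\phi|$ is integrable. The harmonic measure of the upper semicircle equals $\frac12$ at the origin. For $|\lambda|\leq r/4$ it is at least $\frac16$, since the Poisson kernel then lies between $\frac13$ and $3$. Both estimates follow.
\end{proof}

\section{Zero energy}\label{sec:zero}

Throughout this section we assume \eqref{hyp}, and we suppose that $0$ is not a resonance. We write $T_0=T(0)$. By \eqref{optical}, $T_0$ is symmetric. Since $T_0=\chi T_0\chi$, it can be applied to any function in $H^1_{\rm loc}$. For a compactly supported distribution $\mu$ we denote its Newton potential by $R_0(0)\mu$.

\subsection{Zero energy solutions}

Fix $v\in\C^N$, regarded as a constant function. For $j=1,\dots,d$ define
\begin{align*}
\mu&=T_0v,&w&=R_0(0)\mu,&\psi&=v-w,\\
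\mu_j&=T_0(x_jv),&w_j&=R_0(0)\mu_j,&\psi_j&=x_jv-w_j.
\end{align*}
The distributions $\mu,\mu_j\in H^{-1}$ are supported in $B$, so $w,w_j\in\dot H^1$. We have $\chi\psi=G(0)\chi v$, and similarly for $\psi_j$. Hence
\begin{equation}\label{sol}
Q\psi=\mu,\qquad Q\psi_j=\mu_j,\qquad L\psi=L\psi_j=0.
\end{equation}

The next lemma is the only place where the special form of $L$ in dimension $3$ is used.

\begin{lemma}\label{massless}
If $L=D^2$ with $m=0$, then $D\psi=0$ and $\int\mu=0$.
\end{lemma}

\begin{proof}
The function $f=D\psi=-\alpha\cdot p\,w+V\psi$ is in $L^2$ and satisfies $Df=0$. So $f\in H^1$ and $Lf=0$. It follows that $f=-R_0(0)Qf$ and $\chi f\in\ker(1+K(0))=\{0\}$. Thus $Qf=0$ and $f=0$. Now $\mu=\Delta\psi=\alpha\cdot p\,(V\psi)$ is a sum of derivatives of compactly supported functions, so its integral vanishes.
\end{proof}

At infinity $w=O(|x|^{2-d})$ and $\nabla w=O(|x|^{1-d})$. If $\int\mu=0$, both estimates improve by one power. Under \eqref{hyp} we thus have, in all cases,
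\begin{equation}\label{decay}
w=O(|x|^{-\gamma}),\qquad\nabla w=O(|x|^{-\gamma-1})\qquad\text{for some }\gamma>d/2.
\end{equation}
In particular $w\in L^2$, and
\[
\Phi_j:=\psi_j-x_j\psi=x_jw-w_j
\]
belongs to $\dot H^1$. The form $\q$ is continuous on $\dot H^1$ by Hardy's inequality.

\begin{lemma}\label{energy}
We have
\begin{align}
L\Phi_j&=2\i(p_j+A_j)\psi,\label{LPhi}\\
\q[\Phi_j]&=\RE(x_j^2v|T_0v)+\|w\|^2-(x_jv|T_0x_jv).\label{qPhi}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{LPhi} follows from \eqref{sol} and $[L,x_j]=-2\i(p_j+A_j)$.

Pointwise, $|\nabla(x_jw)|^2=\RE\,\overline{\nabla(x_j^2w)}\cdot\nabla w+|w|^2$. We integrate by parts. By \eqref{decay} there are no boundary terms, so
\[
\|\nabla\Phi_j\|^2=\RE(x_j^2w|\mu)+\|w\|^2-2\RE(x_jw|\mu_j)+(w_j|\mu_j).
\]
Since $Q$ is of first order, $2x_jQx_j=x_j^2Q+Qx_j^2$. Together with \eqref{sol} this gives
\[
(\Phi_j|Q\Phi_j)=\RE(x_j^2\psi|\mu)-2\RE(x_j\psi|\mu_j)+(\psi_j|\mu_j).
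\]
We add the two identities and use $w+\psi=v$ and $w_j+\psi_j=x_jv$. As $(x_jv|\mu_j)=(x_jv|T_0x_jv)$ is real, we obtain \eqref{qPhi}.
\end{proof}

Now let $v$ run over the standard basis of $\C^N$. We denote by $\Psi$ the matrix function whose columns are the corresponding solutions $\psi$. Thus $L\Psi=0$ and $\Psi\to1$ at infinity. We also put
\[
\mathsf a=\sum_v(v|T_0v),\qquad\cE=\sum_v\sum_{j=1}^d\q[\Phi_j].
\]

\subsection{Expansion of the scattering phase}

\begin{proposition}\label{low}
As $\lambda\to0$,
\begin{equation}\label{loweq}
\log\Theta(\lambda)=-2\i c_d|\Sp|\Big(\mathsf a\,\lambda^{d-2}-\frac{\cE}d\,\lambda^d\Big)+O(\lambda^{d+1}).
\end{equation}
Consequently, $\Theta'(0)=0$ and
\begin{equation}\label{F0}
F(0)=-\i c_d|\Sp|\,\cE.
\end{equation}
\end{proposition}

\begin{proof}
Write $\rho=\rho_{\rm e}+\rho_{\rm o}$, where $\rho_{\rm e}$ is even and $\rho_{\rm o}$ is odd in $\lambda$. For small $\lambda$ put
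\[
Y=(1+\rho_{\rm e}Q)^{-1}\rho_{\rm o}Q,\qquad T_{\rm e}=Q(1+\rho_{\rm e}Q)^{-1},\qquad Z=E(\bar\lambda)^*T_{\rm e}E(\lambda).
\]
Then $\Theta=\det\big((1+Y)^{-1}(1-Y)\big)$. By \eqref{stone}, the trace norm of $Y$ is $O(\lambda^{d-2})$, and $\tr Y^k=(\i c_d\lambda^{d-2})^k\tr Z^k$. Hence
\[
\log\Theta=-2\tr Y-\tfrac23\tr Y^3+O(\lambda^{5(d-2)}).
\]
If $d\geq5$, then $\tr Y^3=O(\lambda^{3d-6})$ and $3d-6>d$. If $d=3$, then Lemma \ref{massless} gives $(v'|T_0v)=0$ for all constant vectors $v,v'$. So $Z(0)=0$, $\mathsf a=0$ and $\tr Y^3=O(\lambda^6)$. In both cases
\begin{equation}\label{trZ}
\log\Theta=-2\i c_d\lambda^{d-2}\tr Z+O(\lambda^{d+1}).
\end{equation}

Let $\rho_2$ be the coefficient of $\lambda^2$ in $\rho$. Then $T_{\rm e}=T_0-\lambda^2T_0\rho_2T_0+O(\lambda^4)$. Since $w\in L^2$, the Fourier representation and monotone convergence give
\[
(\mu|\rho(\i\sigma)\mu)=(\mu|\rho(0)\mu)-\sigma^2\|w\|^2+o(\sigma^2),\qquad\sigma\downarrow0.
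\]
Therefore $(\mu|\rho_2\mu)=\|w\|^2$.

For real $\lambda$ and $t=\theta\cdot x$ we have
\[
\tr Z=\sum_v\int_{\Sp}(\e^{\i\lambda t}v|T_{\rm e}\,\e^{\i\lambda t}v)\,\D\theta.
\]
The term of order $\lambda$ in the integrand is odd in $\theta$, so it integrates to zero. The coefficient of $\lambda^2$ is
\[
(tv|T_0tv)-\RE(t^2v|T_0v)-\|w\|^2.
\]
The mean of $\theta_j\theta_k$ over the sphere is $\delta_{jk}/d$. By \eqref{qPhi}, the mean of the above coefficient is thus $-\frac1d\sum_j\q[\Phi_j]$. Inserting this in \eqref{trZ} we get \eqref{loweq}. It implies $\Theta'(0)=0$, because $\mathsf a=0$ if $d=3$. Finally, \eqref{F0} is \eqref{funeq} at $\lambda=0$.
\end{proof}

\section{Existence of resonances}\label{sec:exist}

\subsection{Perturbations of the Laplacian}

\begin{proposition}\label{effective}
Assume \eqref{hyp}. Suppose that $r\geq r_0$ and that $L$ has no resonances with $|\lambda|\leq r$. Then
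\begin{equation}\label{eff}
\|(p_j+A_j)\Psi\|_{\dot H^{-1}}\leq Cr^{-1/4},\qquad j=1,\dots,d.
\end{equation}
\end{proposition}

\begin{proof}
We have $n(r)=0$, and $\tau_r=0$ by Proposition \ref{low}. Proposition \ref{trace} and \eqref{F0} give $|\cE|\leq Cr^{-1/2}$.

Since $r\geq\sigma_0$, the operator $L$ has no negative eigenvalues. Hence $\q\geq0$ on $H^1$, and by density on $\dot H^1$. So $0\leq\q[\Phi_j]\leq\cE$ for all $j$ and all basis vectors $v$. The Cauchy-Schwarz inequality for $\q$ and Hardy's inequality give, for $u\in C_{\rm c}^\infty$,
\[
|(u|L\Phi_j)|^2\leq\q[u]\,\q[\Phi_j]\leq C\cE\|\nabla u\|^2.
\]
The claim follows from \eqref{LPhi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $L$ is a pure gauge, then $R=\Psi R_0\Psi^*$ has no poles.

Conversely, suppose that $L$ has no resonances. Letting $r\to\infty$ in \eqref{eff} we obtain
\begin{equation}\label{parallel}
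\partial_j\Psi=-\i A_j\Psi.
\end{equation}
Since $\Psi\in H^1_{\rm loc}$ and $A_j$ is Hermitian, $\Psi^*\Psi$ is constant. Its limit at infinity is $1$, so $\Psi$ is unitary. By \eqref{parallel}, $\Psi$ is Lipschitz and is constant on the connected set $\R^d\setminus B$. Hence it equals $1$ there.

For a column $\psi$ of $\Psi$ and a scalar function $f\in C_{\rm c}^\infty$ we have
\[
L(f\psi)=fL\psi+2\sum_j(p_jf)(p_j+A_j)\psi-(\Delta f)\psi=-(\Delta f)\psi.
\]
Thus $L\Psi u=\Psi(-\Delta u)$ for $u\in C_{\rm c}^\infty(\R^d,\C^N)$. Multiplication by $\Psi$ is an automorphism of $H^1$. Therefore $\q[\Psi u]=\|\nabla u\|^2$ on $H^1$, and $L=\Psi(-\Delta)\Psi^*$.
\end{proof}

\subsection{Dirac operators}\label{sec:dirac}

Let $L=D^2-m^2$ and $z^2=m^2+\lambda^2$. We have
\begin{equation}\label{square}
(D-z)^{-1}=(D+z)R(\lambda),\qquad2zR(\lambda)=(D-z)^{-1}-(D+z)^{-1}.
\end{equation}
The first identity continues the cut-off resolvent of $D$ from the region $\IM\lambda>0$. For $m>0$ the continuation lives on the curve $z^2=m^2+\lambda^2$. For $m=0$ we take $z=\lambda\in\C$. Its poles are the resonances of $D$, and each of them lies over a resonance of $L$.

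\begin{lemma}\label{compare}
Let $\lambda$ be a resonance of $L$. If $m>0$, then $D$ has a resonance lying over $\lambda$. If $m=0$, then $\lambda$ or $-\bar\lambda$ is a resonance of $D$.
\end{lemma}

\begin{proof}
For $m>0$ this follows from the second identity in \eqref{square}. The points with $z=0$ are no exception: there $z$ is a local coordinate, and $\lambda$ is an even function of it.

Let $m=0$. The operator $(D+\lambda)^{-1}$ is the adjoint of $(D-(-\bar\lambda))^{-1}$, so the same identity proves the claim for $\lambda\neq0$. If $\lambda=0$, choose $0\neq u\in\ker(1+K(0))$ and put $f=-R_0(0)Qu\in\dot H^1$. Then $\chi f=u$ and $Lf=0$. So $\|Df\|^2=\q[f]=0$. As in Lemma \ref{massless}, we get $\int Qf=0$, whence $f\in L^2$. Thus $0$ is an eigenvalue of $D$. Since $\chi f\neq0$, it is a pole of the cut-off resolvent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maindirac}]
If $D=\Psi D_0\Psi^*$, then $L$ is a pure gauge and $D$ has no resonances.

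Conversely, suppose that $D$ has no resonances. By Lemma \ref{compare} and Theorem \ref{main}, $L=\Psi(-\Delta)\Psi^*$. The operator $\tilde D=\Psi^*D\Psi$ is self-adjoint on $H^1$, and $\tilde D^2=m^2-\Delta=D_0^2$. So both $\tilde D$ and $D_0$ commute with $\e^\Delta$. For $u\in H^1$, consider
\[
\e^\Delta(\tilde D-D_0)u=(\tilde D-D_0)\e^\Delta u.
\]
The left side is real analytic and the right side vanishes outside $B$. Hence both are zero. Since $\e^\Delta$ is injective, $\tilde D=D_0$. Comparing the first order terms gives $\Psi^*\alpha_j\Psi=\alpha_j$.
\end{proof}

\subsection{The first resonance}

\begin{proof}[Proof of Theorem \ref{first}]
Suppose that $r\geq r_0$ and that there are no resonances with $|\lambda|\leq r$.

In case 1 we have $A_j=0$. So \eqref{eff} says that $\|\Psi-1\|_{L^2}\leq Cr^{-1/4}$. From $W=\Delta\Psi+W(1-\Psi)$ we get $\|W\|_{H^{-2}}\leq Cr^{-1/4}$.

In case 2, Proposition \ref{effective} applies to $L=D^2$ by Lemma \ref{compare}. We have $A_j=\alpha_jV$, and $\alpha\cdot p\,\Psi=-V\Psi$ by Lemma \ref{massless}. Hence
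\[
\sum_j\alpha_j(p_j+A_j)\Psi=(d-1)V\Psi,\qquad\|\Psi-1\|_{L^2}=\|V\Psi\|_{\dot H^{-1}}\leq Cr^{-1/4}.
\]
From $V=V\Psi+V(1-\Psi)$ we get $\|V\|_{H^{-1}}\leq Cr^{-1/4}$.

In both cases this bounds $r$ as claimed. The restriction $r\geq r_0$ is absorbed in the constant, because $\|W\|_{H^{-2}}$ and $\|V\|_{H^{-1}}$ are bounded above.
\end{proof}

\begin{question}\label{quest}
Let $d=3$. Our proof of Theorem \ref{main} applies to any $L$ with $\int\mu=0$ for all $v$, that is, with zero scattering length. Otherwise $\Phi_j\notin\dot H^1$, and the term $\tr Y^3$ contributes at order $\lambda^3$. Does Theorem \ref{main} remain true in this case? This would cover the massive Dirac operator and $(p+A)^2+V$ on $\R^3$, for which we do not settle the problem.
\end{question}

\section{Number of resonances}\label{sec:count}

In this section $d\geq3$ is odd, the coefficients are smooth, and constants may depend on $L$. We use the estimate
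\begin{equation}\label{high}
F(\i\sigma)=O(\sigma^{-d-1}),\qquad\sigma\to\infty,
\end{equation}
which is proved in Appendix \ref{app}.

Put $z_j=\i\lambda_j$. Then $\i\sigma-\lambda_j=\i(\sigma+z_j)$, and $\RE(\sigma+z_j)\geq\sigma/2$ for $\sigma\geq2\sigma_0$. Note also that $|\tau_r|\leq C(1+n(r))$. So Proposition \ref{trace} applies to every sufficiently large $r$ with $n(r)\leq r$.

\begin{proof}[Proof of Theorem \ref{count}]
We begin with the first inequality. Let $r$ be large, so that $n(r)\geq1$. We may assume that $n(r)\leq r$. By Proposition \ref{trace}, the function
\[
h(\sigma)=\i^dF_r(\i\sigma)=\i^dF(\i\sigma)-\sum_{|z_j|\leq r}(\sigma+z_j)^{-d}
\]
is holomorphic and satisfies $|h|\leq1$ on the disc $|\sigma|\leq r/4$. Set
\[
b=\frac r{\log^2r},\qquad\delta=n(r)b^{-d}\geq r^{-d}.
\]
By \eqref{high}, $|h|\leq C\delta$ on the interval $[b,r/4]$.

We extend this estimate to $[0,b]$. Consider $h(b-\frac r8\zeta^2)$ on the half-disc $|\zeta|\leq1$, $\RE\zeta\geq0$. It is bounded by $C\delta$ on the diameter and by $1$ on the arc. The harmonic measure of the arc at a real point $\zeta$ is $\omega=\frac4\pi\arctan\zeta$. Points $\sigma\in[0,b]$ correspond to $0\leq\zeta\leq\sqrt8/\log r$. For these points the two-constants theorem gives
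\[
|h(\sigma)|\leq C\delta^{1-\omega}\leq C\delta r^{d\omega}\leq C\delta.
\]
Consequently,
\[
\Big|\sum_{|z_j|\leq r}(t+z_j)^{-d}\Big|\leq
\begin{cases}C(t^{-d-1}+\delta),&2\sigma_0\leq t\leq b,\\Cn(r)t^{-d},&t\geq b.\end{cases}
\]
We integrate this using
\[
(\sigma+z)^{-1}=(d-1)\int_\sigma^\infty(t-\sigma)^{d-2}(t+z)^{-d}\,\D t.
\]
For $2\sigma_0\leq\sigma\leq b$ we obtain
\[
\sum_{|z_j|\leq r}\RE\frac1{\sigma+z_j}\leq\frac C{\sigma^2}+\frac{Cn(r)}b.
\]
All terms on the left are positive, and $\sigma\RE(\sigma+z_1)^{-1}\to1$ as $\sigma\to\infty$. Fix $\sigma$, independently of $r$, such that $\RE(\sigma+z_1)^{-1}\geq2C\sigma^{-2}$. Then $n(r)\geq\sigma^{-2}b$ for all large $r$, as claimed.

For the second inequality, suppose that $n(r)=o(r)$. Then $\sum_{z_j\neq0}|z_j|^{-2}<\infty$. Letting $r\to\infty$ in Proposition \ref{trace} we get $F(\lambda)=\sum_j(\lambda-\lambda_j)^{-d}$. By \eqref{high} and $d-2$ integrations from infinity,
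\[
\sum_j(\sigma+z_j)^{-2}=O(\sigma^{-3}).
\]
Fix $\sigma\geq2\sigma_0$ and put $\zeta_j=\sigma+z_j$. We integrate the last estimate over $[\sigma,\sigma+t]$ and take the real part:
\[
\sum_j\RE\zeta_j\Big(\frac1{|\zeta_j|^2}-\frac1{|\zeta_j+t|^2}\Big)-\sum_j\frac t{|\zeta_j+t|^2}\leq\frac C{\sigma^2}.
\]
The terms of the first sum are nonnegative. The second sum is at most $\sum_jt/(|\zeta_j|^2+t^2)$, which tends to $0$ as $t\to\infty$ because $n(r)=o(r)$. Keeping only $j=1$ in the first sum and letting $t\to\infty$, we find $\RE(\sigma+z_1)^{-1}\leq C\sigma^{-2}$. This is false for large $\sigma$.
\end{proof}

\appendix

\section{High energy asymptotics}\label{app}

\begin{lemma}
If $a_j$ and $W$ are smooth, then \eqref{high} holds.
\end{lemma}

\begin{proof}
We insert \eqref{neumann} in \eqref{F}. By \eqref{KG}, at $\lambda=\i\sigma$ the operator $\partial^{d-1}(GK^dK')$ has weight $2d+1$, uniformly in $\sigma$. So its trace is $O(\sigma^{-d-1})$. By cyclicity, the other terms are multiples of $\tr\partial_\sigma^d\big(K(\i\sigma)^k\big)$ with $1\leq k\leq d$.

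We compute these traces in the Fourier representation. The operator $Q$ is of first order and has coefficients in $C_{\rm c}^\infty$. Hence each trace is a finite sum of integrals
\[
\iint f(\eta)\,\xi^\gamma\,\partial_\sigma^d\prod_{i=1}^k\frac1{|\xi+\eta_i|^2+\sigma^2}\,\D\xi\,\D\eta,\qquad|\gamma|\leq k,
\]
where $\eta_1=0$ and $f$ is a Schwartz function of $\eta=(\eta_2,\dots,\eta_k)$. For $k=1$ there is no integration over $\eta$. Expand the product in powers of $\eta$ up to degree $d-1$. By Peetre's inequality, the derivative $\partial_\sigma^d$ of the remainder is bounded by
\[
C(1+|\eta|)^C(|\xi|+\sigma)^{-2k-2d}.
\]
Its contribution is therefore $O(\sigma^{-k-d})$.

The terms of the expansion are linear combinations of
\[
I=\int\partial_\sigma^d\frac{\xi^\beta}{(\xi^2+\sigma^2)^l}\,\D\xi,\qquad2l-|\beta|\geq1.
\]
If $|\beta|$ is odd, then $I=0$. Otherwise $2l-|\beta|=2j$ with an integer $j\geq1$. We write $(\xi^2+\sigma^2)^{-l}$ as a multiple of $\int_0^\infty t^{l-1}\e^{-t(\xi^2+\sigma^2)}\D t$, integrate over $\xi$, and substitute $x=\sigma\sqrt t$. This gives
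\[
I=c_{\beta,l}\,\sigma^{-2j}\int_0^\infty x^{2j-1}\partial_x^d\e^{-x^2}\,\D x.
\]
If $2j\geq d+1$, then $I=O(\sigma^{-d-1})$. If $2j\leq d-1$, we use that $d$ is odd, so that the integrand is even. The integral is then half of the integral over $\R$. The latter vanishes by integration by parts, since $2j-1<d$.
\end{proof}

\end{document}
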